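\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hk}{\mathsf{p}}
\newcommand{\cov}{\mathsf{r}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\vf}{\varphi}
\newcommand{\La}{\Lambda}

\title{A freezing transition for the escape of planar\\ branching Brownian motion among mild obstacles}
\author{Claude}
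\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quenched probability that a critical branching Brownian motion, killed at a small rate $\e$ in isotropic Poissonian obstacles in the plane, reaches distance $R$. This probability is equivalent to its mean up to an explicit radius $R_c$ of order $\e^{-5/2}\log(1/\e)$, far beyond the diffusive scale. Past $R_c$, it is polynomially smaller than its mean and has a stable limit of index $(R_c/R)^{1/3}$, and escapes concentrate on a few directions with Poisson--Dirichlet weights. The proof rests on a quantitative coupling between the obstacles and the KPZ equation.

\smallskip
\noindent{\bf Keywords and phrases.} Branching Brownian motion, Poissonian obstacles, escape probability, KPZ equation, random energy model, stable law.

\smallskip
\noindent{\bf MSC Classification Numbers.} Primary: 60K37, 60J80. Secondary: 60H15, 82B44.
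\end{abstract}

\section{Introduction}

Particles released from the origin perform critical branching Brownian motion, and die at a small rate $\e$ while they are inside Poissonian obstacles. Le Gall and V\'eber \cite{LGV} asked how many ancestors are needed for one descendant to travel a distance $R$. The answer is of order $1/p_\e(R)$, where $p_\e(R)$ is the probability, given the obstacles, that the family of one ancestor does so. They found the asymptotics of $p_\e(R)$ when $\e R^2$ stays bounded. The obstacles then act only through their density, and $p_\e(R)$ is asymptotically deterministic. For $\e R^2\to\infty$ they gave exponential bounds, and raised the problem of obtaining more precise information.

We treat this problem in the plane, and find a phase transition. The escape probability remains asymptotically deterministic up to a sharp critical radius, which we compute. Beyond this radius it is dominated by a few favourable directions, and the number of ancestors needed depends on the obstacles even at leading order.

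Here is the setting. Let $\Theta$ be a finite measure on the compact subsets of the closed disc of radius $r_0$ centered at $0$, invariant under the orthogonal group. Under $\bP$, let $\sum_i\delta_{(x_i,F_i)}$ be a Poisson measure with intensity $dx\otimes\Theta(dF)$, and let $\Gamma=\bigcup_i(x_i+F_i)\subset\R^2$. Set
$$\kappa=\bP(0\in\Gamma),\qquad v=\int_{\R^2}\mathrm{Cov}\big(\ind_\Gamma(0),\ind_\Gamma(x)\big)\,dx .$$
We assume $\kappa>0$, so that $0<v<\infty$. Particles follow Brownian motion and are killed at rate $\e$ in $\Gamma$. They branch at rate one, with an offspring law of mean one and variance $\sigma^2\in(0,\infty)$. Starting from one particle at $0$, let $\cE_{\e,R}$ be the quenched law of the direction of the first particle that reaches distance $R$, given that there is one. The critical radius is
$$R_c=R_c(\e)=\frac{12\,(2\kappa)^{3/2}}{v^2}\;\e^{-5/2}\log\frac1\e .$$

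\begin{theo}\label{main}
Let $\e\to0$ and $R=R(\e)\ge 1/\e$.

{\rm (i)} If $\limsup R/R_c<1$, then in $\bP$-probability $p_\e(R)/\bE p_\e(R)\to1$ and $\cE_{\e,R}$ converges to the uniform law on the circle.

{\rm (ii)} Suppose that $R/R_c\to a\in(1,\infty)$, and set $\alpha=a^{-1/3}$. There are deterministic numbers
$$\pi_\e=\e^{F(a)+o(1)}\,\bE p_\e(R),\qquad F(a)=\frac a2-\frac32a^{1/3}+1>0,$$
such that, for every continuous $\psi\ge0$ on the circle,
$$\bE\exp\Big(-\frac{p_\e(R)}{\pi_\e}\int\psi\,d\cE_{\e,R}\Big)\longrightarrow\exp\Big(-\frac1{2\pi}\int_0^{2\pi}\psi(\theta)^\alpha\,d\theta\Big).$$
\end{theo}

In case (ii), $p_\e(R)/\pi_\e$ thus converges in law to a positive $\alpha$-stable variable. The measure $\cE_{\e,R}$ converges in law to an atomic measure, with independent uniform atoms and Poisson--Dirichlet$(\alpha,0)$ weights.

The question of \cite{LGV} now has the following answer. Release independent ancestors one after the other in the same obstacles, and let $N_\e$ be the rank of the first one whose family reaches distance $R$.

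\begin{coro}\label{cor}
Under the annealed law, for every $x>0$, the probability that $N_\e\,\bE p_\e(R)>x$ tends to $e^{-x}$ in case {\rm(i)}. The probability that $N_\e\pi_\e>x$ tends to $\exp(-x^\alpha)$ in case {\rm(ii)}.
\end{coro}

The main ingredient is a second-order form of homogenization. Let $z^\theta$ be the quenched probability that a single killed Brownian particle, started at $0$, reaches the tangent line to the circle of radius $R$ in direction $\theta$. Set
$$t=\frac{v^2\,\e^{5/2}R}{(2\kappa)^{3/2}}=12\,\frac R{R_c}\log\frac1\e,\qquad\gamma(q)=\frac{q^3-q}{24}.$$
Given a white noise $W$ on $\R^2$, let $\cZ^\theta_t$ be the total mass at time $t$ of the stochastic heat equation started from $\delta_0$ and driven by $W$, with time running in direction $\theta$ (see Section \ref{prel}). Its logarithm is the value at a point of the solution of the KPZ equation with flat initial condition.

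\begin{theo}\label{kpz}
For each $\e$, one can construct $W$ on the same space as the obstacles so that the following holds. For every $q\in(0,1]$ and $A<\infty$ there is $c>0$ such that, for small $\e$, all $R\in[1/\e,AR_c]$ and all $\theta$,
$$\bE\,\Big|\frac{z^\theta}{\bE z^\theta}-\cZ^\theta_t\Big|^q\le\e^c\,e^{t\gamma(q)} .$$
\end{theo}

Since $\bE(\cZ^\theta_t)^q=e^{t\gamma(q)+o(t)}$, the error is polynomially smaller than the moment itself. The coupling is therefore accurate even on the rare events that govern this moment.

Let us explain how Theorem \ref{main} follows. Up to a deterministic factor, $p_\e(R)$ is the average of $z^\theta$ over $\theta$. Each $z^\theta$ becomes random when $R$ is of order $\e^{-5/2}$. At that distance, however, there are about $1/\e$ nearly independent directions, so the average is still deterministic. Under the size-biased law, $\log\cZ^\theta_t$ grows like $t\gamma'(1)=t/12$. Averaging fails when this exceeds the entropy $\log(1/\e)$, that is, when $R>R_c$. To get a limit law beyond $R_c$, we need the tail of $\cZ^\theta_t$ to be regularly varying in the large deviation range. We deduce this from its exponential rate, by means of Ehrhard's inequality.

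We now discuss earlier work. The exponential decay of $z^\theta$ is described by Sznitman's Lyapunov exponents \cite{Sz}, whose first order for weak potentials is found in \cite{KMZ,Ru}. For related lattice models, quenched and annealed exponents agree at weak disorder in dimension $d\ge4$ \cite{Fl,Zy1} and differ for $d=2,3$ \cite{Zy2}. KPZ fluctuations for planar random Schr\"odinger operators were observed numerically in \cite{SOP}. For directed polymers, convergence to the stochastic heat equation goes back to \cite{AKQ}. Our one-block comparison uses Feynman--Kac formulas and second moments, as do \cite{BC,GT}. The coarse-graining of fractional moments follows an idea of \cite{CV}; see \cite{Na} for its use at weak disorder. The only exactly solvable input is the theorem of Das and Tsai \cite{DT}. The transition is of the type found in the random energy model \cite{De,BKL,BBM}. Similar transitions are known for spatial averages of the parabolic Anderson model \cite{BMR,GS}, where one averages over many starting points. Here there is a single starting point, and the entropy comes from the directions.

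Our limits hold in probability or in law, not almost surely. We do not treat the case $R\sim R_c$, the range $R\gg R_c$, or higher dimensions.

Section \ref{prel} gathers the tools and reduces the branching problem to the variables $z^\theta$. Theorem \ref{kpz} is proved in Section \ref{approx}, and Theorem \ref{main} and Corollary \ref{cor} in Section \ref{proofmain}.

\section{Preliminaries}\label{prel}

\subsection{Notation}

Set $\La=\log(1/\e)$ and $m=\sqrt{2\kappa\e}$. From now on, lengths are multiplied by $m$ and times by $m^2$. The disc then has radius $L=mR$, the branching rate is $m^{-2}$, and the killing rate is $V=(2\kappa)^{-1}\ind_{m\Gamma}$. The field $\xi=V-\frac12$ is bounded, centered, stationary and isotropic, with range of dependence $2r_0m$. Its covariance function $\cov$ is nonnegative. We set
$$\beta^2=\int\cov(x)\,dx=\frac{\e v}{2\kappa},\qquad \ell=\beta^{-4},\qquad\text{so that } t=L/\ell .$$
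We always assume $1/\e\le R\le AR_c$ and $\e$ small. Thus $c\e^{-1/2}\le L\le\e^{-3}$ and $t\le12A\La$. Constants $c,C$ do not depend on $\e$, $R$ or the direction.

Given $\theta$, let $(x_1,x_2)$ be Cartesian coordinates with first axis in direction $\theta$. We call $x_1$ the level, and $(s,y)=(x_1/\ell,x_2/\sqrt\ell)$ the macroscopic coordinates. If $W$ is a white noise on the plane, then
$$W^\theta(f)=\ell^{-3/4}\,W\big(f(x_1/\ell,x_2/\sqrt\ell)\big)$$
is a standard space-time white noise.

We will use Khasminskii's lemma: if a nonnegative additive functional $H$ has mean at most $\delta<1$ from every starting point, then $\rE e^H\le(1-\delta)^{-1}$.

\subsection{The stochastic heat equation}

Let $\hk_s$ be the one-dimensional heat kernel. Let $\cK_{s,s'}(y,y')$ be the fundamental solution of $\partial_s\cK=\frac12\partial_y^2\cK+\cK\,W^\theta$, and $\cZ^\theta_s=\cZ_s=\int\cK_{0,s}(0,y)\,dy$. We refer to \cite{BC,ACQ} for the following facts. The kernels satisfy the Chapman--Kolmogorov equation, and are independent on disjoint time intervals. The ratio $\cK_{s,s'}(y,y')/\hk_{s'-s}(y'-y)$ has the law of a variable $A_{s'-s}$ that does not depend on $y,y'$. This variable has mean one and locally bounded moments. Its second moment is the exponential moment of the collision local time of two Brownian bridges. Das and Tsai \cite{DT} proved that, for every real $q>0$,
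\begin{equation}\label{DT}
\lim_{s\to\infty}s^{-1}\log\bE A_s^q=\gamma(q).
\end{equation}

Let $\cH$ be the class of random functions $\vf$ on $\R$ such that $\|\vf(y)\|_2\le1$ and $\|\vf(y)-\vf(y')\|_2\le|y-y'|^{1/2}$ for all $y,y'$. By the It\^o isometry, $\cK_{0,1}(\cdot,y')\in C\cH$. Likewise, if $\vf\in\cH$ is independent of $\cK_{0,s}$, then $\cK_{0,s}\vf\in C\cH$, with $C$ locally bounded in $s$.

Let $I_k=[k,k+1)$. For a random nonnegative kernel $K$ on $\R$ and $q\in(0,1]$, set
$$N_q(K)=\sup_\mu\sum_{k\in\mathbb Z}\bE\big[\mu K(I_k)^q\big],$$
where $\mu$ ranges over the probability measures carried by one of the intervals $I_i$. Since $x\mapsto x^q$ is subadditive, $N_q(KK')\le N_q(K)N_q(K')$ for independent kernels.

\begin{lemma}\label{she}
Let $\eta>0$. The following bounds hold for all $s\ge0$, with constants depending on $q$ and $\eta$. If $q\le1$, then
$$N_q(\cK_{0,s})\le Ce^{s(\gamma(q)+\eta)},\qquad \bE\cZ_s^q\ge ce^{s(\gamma(q)-\eta)}.$$
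If $q\ge1$, then $\bE\cZ_s^q\le Ce^{s(\gamma(q)+\eta)}$.
\end{lemma}

\noindent{\bf Proof.} The variable $\cZ_s$ is an average of variables distributed as $A_s$. The last two bounds therefore follow from Jensen's inequality and (\ref{DT}). The first is clear for $s\le2$.

Let $s\ge2$ and let $\mu$ be carried by $I_0$. Averaging over the noise in $[0,1]$ increases $q$-th moments. Also $\mu*\hk_1\le C\hk_2$ and $\ind_{I_k}\le C\hk_1(k-\cdot)$. Hence
$$\bE\big[\mu\cK_{0,s}(I_k)^q\big]\le C\,\bE\Big[\Big(\iint\hk_2(y)\cK_{1,s}(y,y')\hk_1(k-y')\,dy\,dy'\Big)^q\Big].$$
Now $\cK_{-1,s+1}(0,k)$ is the same double integral with two more factors. These are independent of $\cK_{1,s}$ and of each other, and are distributed as $A_2$ and $A_1$ for each $y,y'$. By concavity, the right-hand side is at most $C\,\bE\cK_{-1,s+1}(0,k)^q=C\hk_{s+2}(k)^q\,\bE A_{s+2}^q$. Sum over $k$ and use (\ref{DT}). \hfill$\square$

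\subsection{The obstacles as a noise}

For finite signed measures $\nu,\nu'$ on $\R^2$, write $\|\nu\|$ for the total variation and $\nu(\xi)=\int\xi\,d\nu$. Set
\begin{gather*}
\cS(\nu)=\log\bE e^{-\nu(\xi)},\qquad\cC(\nu,\nu')=\cS(\nu+\nu')-\cS(\nu)-\cS(\nu'),\\
\langle\nu,\nu'\rangle=\iint\cov(x-x')\,d\nu\,d\nu',\qquad\{\nu,\nu'\}=\iint\ind_{\{|x-x'|\le2r_0m\}}\,d|\nu|\,d|\nu'|,
\end{gather*}
and $[\nu]=\sup_x|\nu|(\bar B(x,2r_0m))$.

\begin{lemma}\label{cum}
If $[\nu],[\nu']\le\eta$ and $\eta$ is smaller than a fixed constant, then
\begin{align*}
&0\le\cS(\nu)\le C\eta\|\nu\|,&&|\cS(\nu)-\tfrac12\langle\nu,\nu\rangle|\le C\eta^2\|\nu\|,\\
&|\cC(\nu,\nu')|\le C\{\nu,\nu'\},&&|\cC(\nu,\nu')-\langle\nu,\nu'\rangle|\le C\eta\{\nu,\nu'\}.
\end{align*}
\end{lemma}

\noindent{\bf Proof.} For $k$ variables bounded by $M$, the joint cumulant is bounded in absolute value by $2^{k-1}M^k$ times the number of spanning trees of their dependency graph \cite[Chapter 9]{FMN}. We apply this to the values of $\xi$ at $k$ points, joined when their distance is at most $2r_0m$. There are $k^{k-2}\le e^kk!$ trees on $k$ labelled vertices. Integrating out the leaves of each tree one by one, we see that the $k$-th term in the cumulant series of $\cS(\nu)$ is at most $C^k\eta^{k-1}\|\nu\|$.

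In the series for $\cC$, only terms involving both measures remain. Each tree then has an edge joining a $\nu$-vertex to a $\nu'$-vertex. Integrating this edge last bounds the $k$-th term by $C^k\eta^{k-2}\{\nu,\nu'\}$. The terms with $k=2$ are $\frac12\langle\nu,\nu\rangle$ and $\langle\nu,\nu'\rangle$. \hfill$\square$

\begin{lemma}\label{noise}
There is a white noise $W$ such that, for every $f\in H^1(\R^2)$,
$$\Big\|\beta^{-1}\!\int f\xi\,dx+W(f)\Big\|_2\le\e^c\|f\|_2+C\|\nabla f\|_2 .$$
Moreover, as $Q$ ranges over the unit squares of $\mathbb Z^2$, the pairs formed by $W|_Q$ and the obstacles centered in $Q$ are independent.
\end{lemma}

\noindent{\bf Proof.} Let $Q^-$ be the set of points of $Q$ at distance more than $r_0m$ from $\partial Q$, and $\zeta_Q=-\beta^{-1}\int_{Q^-}\xi$. This variable depends only on the obstacles centered in $Q$. It is centered with variance $1+O(m)$. By the previous proof, its $k$-th cumulant is at most $k!\,C^km^{k-2}$. Esseen's smoothing inequality shows that its Kolmogorov distance to the standard normal law is at most $\e^c$. Fourth moments being bounded, the quantile coupling gives a standard normal variable $G_Q$ with $\|\zeta_Q-G_Q\|_2\le\e^c$.

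Do this independently in each square, and complete $G_Q=W(Q)$ into a white noise on $Q$ using independent randomness. Let $\bar f$ be obtained from $f$ by averaging over each square. The contribution of $f-\bar f$ is at most $C\|f-\bar f\|_2\le C\|\nabla f\|_2$. That of $\bar f$ on the sets $Q\setminus Q^-$ is at most $C\sqrt m\,\|f\|_2$. What remains is a sum of independent centered terms, of norm at most $\e^c\|f\|_2$. \hfill$\square$

\smallskip
This is the noise of Theorem \ref{kpz}.

\subsection{Escape probabilities and tangent lines}

Let $n=\lceil\La\sqrt L\rceil$, $\theta_i=2\pi i/n$ and $z_i=z^{\theta_i}$. We write $p=p_\e(R)$ and $\cE=\cE_{\e,R}$.

\begin{prop}\label{lines}
There is an event $\cG$ with $\bP(\cG^c)\le\exp(-\e^{-c})$ on which, for every fixed continuous $\psi$,
$$p\int\psi\,d\cE=\frac{12\kappa\e}{\sigma^2}\,\frac{\sqrt{2\pi L}}n\sum_{i=1}^n\big(\psi(\theta_i)+o(1)\big)z_i ,$$
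where the $o(1)$ is uniform in $i$ and on $\cG$. Moreover, $p\le C\sum_iz_i$ for every configuration of obstacles.
\end{prop}

\noindent{\bf Proof.} By criticality, $p$ is at most the probability that a single killed particle reaches the circle. Each point of the circle is within distance $1$ of one of the $n$ tangent lines, and $V$ is bounded. This gives the last assertion.

{\it A corrector.} Let $\phi=-(1-\frac12\Delta)^{-1}\xi$, so that $\frac12\Delta\phi=\xi+\phi$. Let $\cG$ be the event that $|\phi|+|\nabla\phi|\le\e^{1/5}$ on $B(0,3L)$. Each of $\phi(x)$ and $\partial_j\phi(x)$ is of the form $\nu(\xi)$, with $\|\nu\|\le C$ and $[\nu]\le Cm$. Lemma \ref{cum} gives $\cS(\pm\e^{-1/4}\nu)\le C$. Since $\xi$ is bounded, $\phi$ and $\nabla\phi$ are H\"older with a deterministic constant. Chebyshev's inequality and a union bound over a grid of polynomial mesh give the bound on $\bP(\cG^c)$.

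We now work on $\cG$. For smooth positive $f$ we have, in $B(0,3L)$,
\begin{equation}\label{conj}
(\tfrac12\Delta-V)(e^\phi f)=e^\phi\Big(\tfrac12\Delta f-\tfrac12f+O(\e^{1/5})(f+|\nabla f|)\Big).
\end{equation}

{\it The linear problem.} For a unit vector $w$, the function $e^{\phi(x)+k\,w\cdot x}$ is a supersolution of $\frac12\Delta-V$ if $0\le k\le1-\La^{-4}$, and a subsolution if $k=1+\La^{-4}$. Use the four coordinate directions with $k=1/2$. We find that a particle started in $\bar B(0,L)$ travels a distance $r\le2L$ before being killed with probability at most $Ce^{-r/4}$.

Let $z_i(x)$ be the probability of reaching the $i$-th line from $x\in\bar B(0,L)$, and $d_i(x)$ the distance to this line. By optional stopping, $z_i(x)=(1+o(1))e^{-d_i(x)}$ if $d_i(x)\le\La^3$, and $z_i(x)\le Ce^{-\La^3/4}$ otherwise. Let $S$ be the circle of radius $L-\La^2$. A Riemann sum gives, uniformly in $x\in S$,
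\begin{equation}\label{riemann}
\frac1n\sum_i\psi(\theta_i)z_i(x)=\big(\psi(\arg x)+o(1)\big)\frac{e^{-\La^2}}{\sqrt{2\pi L}} .
\end{equation}

{\it The nonlinear problem.} Let $\Upsilon$ be the offspring generating function, $\Phi(x)=\Upsilon(1-x)-(1-x)$ and $g(x)=m^{-2}\Phi(x)/x$. The function $g$ is nondecreasing on $[0,1]$, and we extend it by a constant. Also $\Phi(x)\asymp x^2$ on $[0,1]$ and $\Phi(x)\sim\sigma^2x^2/2$ at $0$. The escape probability $u(x)$ from $x$ solves
$$\tfrac12\Delta u=(V+g(u))u\ \text{ in }B(0,L),\qquad u=1\ \text{ on the boundary}.$$

Let $U$ solve $U''=(1+2g(U))U$ on $\R_+$, with $U(0)=1$ and $U(\infty)=0$. Then $U'^2=U^2+4m^{-2}\int_0^U\Phi$, so that $U+|U'|\le CU''$. Integrate this first-order equation after substituting $U=m^2x$, and use
$$\int_{x_0}^\infty\frac{dx}{x\sqrt{1+2\sigma^2x/3}}=\log\frac6{\sigma^2x_0}+o(1)\qquad(x_0\to0).$$
By dominated convergence, $U(r)\sim6m^2\sigma^{-2}e^{-r}$ as $r\to\infty$ and $\e\to0$.

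Set $d(x)=\sqrt{L^2+L}-\sqrt{|x|^2+L}$, so that $|\nabla d|\le1$ and $|\Delta d|\le2/\sqrt L$. By (\ref{conj}) and the monotonicity of $g$, the functions
$$e^{\phi+\e^{1/5}}\,U\big((1-\La^{-4})d(x)\big)\qquad\text{and}\qquad e^{\phi-\e^{1/5}}\,U\big((1+\La^{-4})(L-w\cdot x)\big)$$
are respectively a supersolution and a subsolution of the problem for $u$. The comparison principle, with $w=x/|x|$, gives
\begin{equation}\label{uS}
u(x)=(1+o(1))\frac{12\kappa\e}{\sigma^2}e^{-\La^2}\qquad\text{uniformly in }x\in S .
\end{equation}

{\it Conclusion.} Let $\mu$ be the hitting measure on $S$ of a killed particle started at $0$. Its mass is at least $e^{-CL}$. Inside $S$ we have $g(u)\le Ce^{-\La^2}$. The hitting time of $S$ exceeds $L^4$ with probability at most $Ce^{-cL^2}$. The Feynman--Kac formula therefore gives $p=u(0)=(1+o(1))\int u\,d\mu$.

Stop the branching particles when they reach $S$, and let $H$ count the stopped particles whose descendants would escape. Then $H$ has mean $\int u\,d\mu$ and is positive with probability $p$. So $H\ind_{\{H\ge2\}}$ has mean $o(p)$. A family started at $x\in S$ travels a distance $\La^3$ with probability at most $Ce^{-\La^3/4}=o(u(x))$. Hence
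$$p\int\psi\,d\cE=\int u(x)\psi(\arg x)\,\mu(dx)+o(p).$$
Since $z_i=\int z_i(x)\,\mu(dx)$, the result follows from (\ref{riemann}) and (\ref{uS}). \hfill$\square$

\section{Approximation by the stochastic heat equation}\label{approx}

In this section we prove Theorem \ref{kpz}. Fix $\theta$. Under $\rP$, let $X=(X^1,X^2)$ be Brownian motion with drift $(1,0)$, and let $\tau_k$ be its hitting time of level $k$. By Girsanov's theorem,
$$z^\theta=e^{-L}Z,\qquad Z=\rE\exp\Big(-\int_0^{\tau_L}\xi(X_r)\,dr\Big).$$

Set $b=\La^2$, and call the part of $X$ between $\tau_k$ and $\tau_{k+1}$ the $k$-th piece. Let $\zeta_k$ be the first time after $\tau_k$ at which one of three things happens:
\begin{itemize}
\item the elapsed time is $b$;
\item the distance from $X_{\tau_k}$ is $b$;
\item the occupation measure $\nu$ since $\tau_k$ satisfies $[\nu]\ge\e\La^4$.
\end{itemize}
The piece is \emph{good} if $\zeta_k>\tau_{k+1}$. Let $\nu_k$ be the occupation measure of $X$ on $[\tau_k,\zeta_k\wedge\tau_{k+1}]$. It has mass at most $b$ and lies within distance $b$ of level $k$. Hence $[\sum_k\nu_k]\le C\e\La^6$. By Lemma \ref{cum},
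\begin{equation}\label{cut}
\cS(\nu_j)+\Big|\cC\Big(\sum_{k<j}\nu_k,\sum_{k\ge j}\nu_k\Big)\Big|\le C\e\La^{10},
\end{equation}
and this remains true if some pieces are omitted from the sums.

Divide $[0,L]$ into at most $C\La^{31}$ \emph{blocks} of equal length $N=T\ell$, with $T\le\La^{-30}$ and $N\ge c\e^{-1/2}$. We treat $b$ and $N$ as integers. In general one gives the pieces a common length in $[1,2]$, which changes nothing below. A piece is a \emph{buffer} if it is within $2b$ of an end of its block. Define $Z^\circ$ as $Z$, but keeping only the paths whose pieces are all good, and omitting the buffers from the integral of $\xi$. By the strong Markov property,
$$Z^\circ/\bE Z^\circ=\delta_0K_1K_2\cdots\ind ,$$
where $K_j$ is the corresponding kernel for block $j$. It acts on the macroscopic variable $y$ and is normalized by $\bE K_j\ind=1$.

Let $\cK_j$ be the kernel of the stochastic heat equation on the same block. The kernel $K_j$ only involves obstacles centered in unit squares that lie inside block $j$. By Lemma \ref{noise}, the pairs $(K_j,\cK_j)$ are independent.

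\begin{lemma}\label{trunc}
We have $|Z-Z^\circ|\le2\e^{1/4}Z^\circ+\mathcal R$, where $\mathcal R\ge0$ and $\bE\mathcal R\le e^{-c\La^2}\bE Z^\circ$.
\end{lemma}

\begin{lemma}\label{block}
There is $c_0>0$ such that, for all $j$ and $y$, and every $\vf\in\cH$ independent of $(K_j,\cK_j)$,
$$\bE|K_j\vf(y)-\cK_j\vf(y)|\le\e^{c_0}.$$
Moreover, $\|K_j\ind(y)\|_2\le C$ and $\bE\int K_j(y,dy')e^{\pm(y'-y)}\le1+CT$.
\end{lemma}

We first derive the theorem from these two lemmas.

\medskip
\noindent{\bf Proof of Theorem \ref{kpz}.} Fix a small $\eta>0$, and then a large $T_1$. Choose the blocks so that they can be grouped into $J=\max(1,\lfloor t/T_1\rfloor)$ long blocks of duration $T'=t/J\le2T_1$. Let $\bar K_j$ and $\bar\cK_j$ be the products of the kernels over the $j$-th long block.

Replace the kernels of a long block one at a time, keeping the $K$'s on the left and the $\cK$'s on the right. The measure on the left has mean mass one, and the function on the right is in $C\cH$. By Lemma \ref{block}, for every probability measure $\mu$ on $I_i$ and every independent $\vf\in\cH$,
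\begin{equation}\label{long}
\bE|\mu(\bar K_j-\bar\cK_j)\vf|\le\e^{c_0/2},\qquad\bE\,\mu(\bar K_j+\bar\cK_j)(I_k)\le Ce^{-|k-i|}.
\end{equation}
Here and in the rest of the proof, $C$ may depend on $T_1$. If $J=1$, then (\ref{long}) and Lemma \ref{trunc} give the theorem. So assume $T'\ge T_1$.

Apply (\ref{long}) to Lipschitz functions lying between $\ind_{I_k}$ and $\ind_{[k-1,k+2)}$. We obtain $N_q(\bar K_j)\le3N_q(\bar\cK_j)+o(1)$. By Lemma \ref{she}, if $T_1$ is large enough,
\begin{equation}\label{Nq}
N_q(\bar K_j)\le e^{T'(\gamma(q)+2\eta)} .
\end{equation}

Now write
$$\frac{Z^\circ}{\bE Z^\circ}-\cZ_t=\sum_{j=1}^J\mu_j(\bar K_j-\bar\cK_j)\vf_j,\qquad\mu_j=\delta_0\bar K_1\cdots\bar K_{j-1},\qquad\vf_j=\cK_{jT',t}\ind .$$
By (\ref{Nq}), $\sum_i\bE\mu_j(I_i)^q\le e^{(j-1)T'(\gamma(q)+2\eta)}$. For $j<J$, decompose
$$\vf_j=\int\cK_{jT',jT'+1}(\cdot,y)\,h(y)\,dy,\qquad h=\cK_{jT'+1,t}\ind .$$
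For a probability measure $\mu$ on $I_i$, the two bounds in (\ref{long}) give
$$\bE\big|\mu(\bar K_j-\bar\cK_j)\cK_{jT',jT'+1}(\cdot,y)\big|\le C\min(\e^{c_0/2},e^{-|y-i|})\le C\e^{c_0/4}e^{-|y-i|/2}.$$
Condition on $h$, and use Jensen's inequality and Lemma \ref{she}:
$$\bE|\mu(\bar K_j-\bar\cK_j)\vf_j|^q\le C\e^{qc_0/4}\sum_ke^{-q|k-i|/2}\,\bE\Big(\int_{I_k}h\Big)^q\le C\e^{qc_0/4}e^{(t-jT')(\gamma(q)+\eta)} .$$
For $j=J$, the final bound is immediate from (\ref{long}). We apply it to the normalized restrictions of $\mu_j$ to the intervals $I_i$, and sum over $i$ and $j$. This yields
$$\bE|Z^\circ/\bE Z^\circ-\cZ_t|^q\le CJ\,\e^{qc_0/4}e^{t(\gamma(q)+2\eta)}.$$

Finally, Lemma \ref{trunc} and (\ref{Nq}) give
$$\bE|Z/\bE Z-Z^\circ/\bE Z^\circ|^q\le C\e^{q/4}e^{t(\gamma(q)+2\eta)}+Ce^{-cq\La^2}.$$
Since $t\le12A\La$ and $c_0$ does not depend on $\eta$, the theorem follows by taking $\eta$ small. \hfill$\square$

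\medskip
\noindent{\bf Proof of Lemma \ref{trunc}.} On a bad piece, we bound $-\xi$ by $\frac12$ after time $\zeta_k$. Let $\rE^0$ refer to Brownian motion without drift. We have $\rE e^{\tau_x/2}=e^x$ for $x\ge0$. The strong Markov property and Girsanov's theorem then give
\begin{equation}\label{bad}
\rE\big[e^{(\tau_1-\zeta_0)/2};\zeta_0\le\tau_1\big]=\rE\big[e^{1-X^1_{\zeta_0}};\zeta_0\le\tau_1\big]\le e\,\rE^0[e^{-\zeta_0/2}]\le Ce^{-cb}.
\end{equation}
The last bound is clear for the first two causes of stopping. For the third, note that the time spent before time $b$ in a disc of radius $4r_0m$ has mean at most $C\e\La$ from every starting point. Khasminskii's lemma and a union bound over $Cb^2/\e$ discs give a probability at most $e^{-c\La^3}$.

Let $a(k)=\rE[e^{\cS(\nu_0+\dots+\nu_{k-1})};\text{the first }k\text{ pieces are good}]$. Fix a set $B$ of indices, and let $k_1,k_2,\dots$ be the lengths of the runs of indices outside $B$. By (\ref{cut}), (\ref{bad}) and the translation invariance of $\cS$, the paths whose set of bad pieces is $B$ contribute at most $(Ce^{-cb})^{|B|}\prod_ia(k_i)$ to $\bE Z$. For the same reasons, $a(L)\ge c^{|B|}\prod_ia(k_i)$. Summing over $B\ne\emptyset$, we see that paths with a bad piece contribute at most $e^{-c\La^2}a(L)$.

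For a path whose pieces are all good, let $\nu'$ be the occupation measure of the buffers and $\nu$ that of the other pieces. We have $\|\nu'\|\le\La^C$. We use the inequality
$$|e^{-x}-1|\le2\e^{1/4}+\exp(-\e^{-1/4})\exp(2\e^{-1/2}|x|)$$
with $x=\nu'(\xi)$. Lemma \ref{cum} gives $\cS(\nu\pm2\e^{-1/2}\nu')\le\cS(\nu)+\La^C$. So the last term contributes at most $\exp(-\frac12\e^{-1/4})\bE Z^\circ$ to the mean. In particular $a(L)\le2\,\bE Z^\circ$, and the lemma follows. \hfill$\square$

\medskip
\noindent{\bf Proof of Lemma \ref{block}.} We take $j=1$ and $y=0$, and drop the index $j$. All estimates below are uniform in these choices. We may assume that $\vf$ is independent of $(\xi,W)$.

Let $\nu$ be the occupation measure of $X$ on $[\tau_{2b},\tau_{N-2b}]$. Let $\rQ$ be the law whose density $D$ with respect to $\rP$ is proportional to $e^{\cS(\nu)}$ when the first $N$ pieces are good, and is zero otherwise. Set $M(\nu)=e^{-\nu(\xi)-\cS(\nu)}$, $Y_s=X^2_{s\ell}/\sqrt\ell$ and $Y^*=X^2_{\tau_N}/\sqrt\ell$. Then
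$$K\vf(0)=\rE_\rQ[M(\nu)\vf(Y^*)],\qquad\bE[M(\nu)M(\nu')]=e^{\cC(\nu,\nu')} .$$

{\it Step 1: the annealed path is nearly Brownian.} Under $\rP$ conditioned on all pieces being good, the increments of the pieces are independent. By (\ref{cut}) and translation invariance, changing one of them changes $\cS(\nu)$ by at most $C\e\La^{10}$. Since $N\e^2\La^{20}\le C\La^{-10}$, the bounded differences inequality gives $\|D\|_4\le C$. The law $\rQ$ is invariant under $X^2\mapsto-X^2$. So $\rE_\rQ e^{\pm Y^*}=\rE_\rQ\cosh Y^*\le1+CT$, which is the last assertion of the lemma.

We claim that $\rQ$ can be coupled with a linear Brownian motion $B$ so that, with probability at least $1-\e^{c_1}$,
\begin{equation}\label{coupling}
\sup_{s\le T}|Y_s-B_s|+|Y^*-B_T|\le\e^{c_1}.
\end{equation}
Split the block into $k=\lceil\e^{-1/4}\rceil$ intervals of nearly equal length. By (\ref{cut}), $\rQ$ is within $Ck\e\La^{10}$ in total variation of the law under which the $k$ portions of the path are independent, each weighted by its own density $D_i$. The bounded differences inequality gives $\|D_i-1\|_2\le Ck^{-1/2}$.

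Couple each portion maximally with a portion of law $\rP$, independently for each $i$. By reflection invariance, the differences between the two transversal increments are independent and symmetric. Each vanishes with probability at least $1-Ck^{-1/2}$ and has fourth moment at most $C(\ell/k)^2$. Its variance is thus at most $Ck^{-5/4}\ell$. By Kolmogorov's inequality, all partial sums are at most $\e^c\sqrt\ell$, with probability at least $1-\e^c$.

To interpolate, note two properties that hold under $\rP$ outside an event of superpolynomially small probability. First, $|\tau_i-i|\le\e^{1/2}\ell$ for all $i\le N$. Second, $Y$ is $\frac13$-H\"older on $[0,2]$ with constant $\e^{-1/100}$. By the Cauchy--Schwarz inequality the same is true under $\rQ$. This proves (\ref{coupling}).

{\it Step 2: smoothing the occupation measure.} Let $\lambda=\e^\delta$, where the small constant $\delta$ is chosen at the end. Let $\rho$ be obtained from a fixed smooth even probability density by parabolic scaling, with support in $[-\lambda^2,\lambda^2]\times[-\lambda,\lambda]$. For a density $\varrho$ in macroscopic coordinates, let $\hat\varrho(x)=\ell^{-3/2}\varrho(x_1/\ell,x_2/\sqrt\ell)$, and
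$$O_\varrho(Y,Y')=\int_0^T\!\!\int_0^T\varrho(s-s',Y_s-Y'_{s'})\,ds\,ds' .$$
Let $\hat\nu$ be the measure with density $\int_0^N\hat\rho(\cdot-(r,X^2_r))\,dr$, and $\tilde K\vf=\rE_\rQ[M(\hat\nu)\vf(Y^*)]$. Primes will refer to a second independent path. We have
\begin{equation}\label{four}
\|K\vf(0)-\tilde K\vf\|_2^2\le\rE_{\rQ\otimes\rQ}\big|e^{\cC(\nu,\nu')}-e^{\cC(\nu,\hat\nu')}-e^{\cC(\hat\nu,\nu')}+e^{\cC(\hat\nu,\hat\nu')}\big| .
\end{equation}
We estimate the four exponents under $\rP\otimes\rP$, on the event that all pieces are good.

The Green function of $X$ is $G(x)=\pi^{-1}e^{x_1}\mathrm K_0(|x|)$, where $\mathrm K_0$ is the modified Bessel function. It satisfies $G(x)\le C|x|^{-1/2}$. For $|x|\ge1$, we also have $|\partial_2G|\le C|x|^{-1}$ and $|\partial_1G|\le C|x|^{-3/2}$. Let $\chi$ be one of $\ind_{\bar B(0,2r_0m)}$, $\cov$ or $\beta^2\hat\varrho$, with $\varrho\in\{\rho,\rho*\rho\}$. Then
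\begin{equation}\label{green}
\chi*G(x)\le C\e\max(|x_1|,m)^{-1/2}.
\end{equation}
The measures $\nu'$ and $\hat\nu'$ give mass at most $Cb^2$ to each unit interval of levels, and have total mass at most $Nb$. So for $h=\chi*\nu'$ or $h=\chi*\hat\nu'$, the potential $Gh(x)=\rE_x\int_0^\infty h(X_r)\,dr$ is at most
$$C\e b^2(\sqrt N+m^{-1/2})\le C\La^{-11}.$$
By Khasminskii's lemma, $\{\nu,\nu'\}$ and $\{\nu,\hat\nu'\}$ have bounded exponential moments of any fixed order. So has $O_\varrho(Y,Y')$, since given $Y'$ it is an additive functional of the space-time Brownian motion $(s,Y_s)$, with potential at most $C\sqrt T$.

Next let $\chi=\cov-\beta^2\hat\varrho$, which has integral zero, and $h=\chi*\nu'$. For $|x_1|\ge4\lambda^2\ell$, the gradient bounds give $|\chi*G(x)|\le C\lambda/|x_1|$. For smaller $|x_1|$ we use (\ref{green}). Hence $\|Gh\|_\infty\le C\lambda b^2\La$. Kac's moment formula gives
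$$\rE_x\Big(\int_0^\infty h(X_r)\,dr\Big)^2=2G(h\,Gh)(x)\le2\|G|h|\|_\infty\|Gh\|_\infty\le C\lambda .$$
Applying this at times $\tau_{2b}$ and $\tau_{N-2b}$, we get
\begin{equation}\label{kac}
\Big\|\langle\nu,\nu'\rangle-\beta^2\iint\hat\varrho(x-x')\,d\nu\,d\nu'\Big\|_2\le C\lambda^{1/2}.
\end{equation}

The function $\varrho$ and its derivatives are bounded by $\lambda^{-C}$. The variables $\ell^{-1}\sup_{r\le N}|X^1_r-r|$, $\ell^{-1}\tau_{2b}$ and $\ell^{-1}|\tau_{N-2b}-N|$ are $O(\e)$ in every $L^k$. Since $\beta^2\sqrt\ell=1$, the second term in (\ref{kac}) equals $O_\varrho(Y,Y')$, up to $\lambda^{-C}\e^{1/2}$ in $L^2$.

The density of $\hat\nu$ is bounded by $\lambda^{-C}\e$, and its gradient by $\lambda^{-C}\e^2$. Lemma \ref{cum} therefore gives
\begin{align*}
\cC(\nu,\nu')&=\langle\nu,\nu'\rangle+O(\e^{1/2})&&\text{in }L^2,\\
\cC(\nu,\hat\nu')&=O_\rho(Y,Y')+O(\lambda^{-C}\e^{1/2})&&\text{in }L^2,\\
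\cC(\hat\nu,\hat\nu')&=O_{\rho*\rho}(Y,Y')+O(\lambda^{-C}\e^{1/2})&&\text{uniformly},\\
\cS(\hat\nu)&=\tfrac12O_{\rho*\rho}(Y,Y)+O(\lambda^{-C}\e^{1/2})&&\text{uniformly}.
\end{align*}
For small $\delta$, the four exponents in (\ref{four}) are thus within $C\lambda^{1/2}$ of each other in $L^2$. They also have bounded exponential moments. By H\"older's inequality and $\|D\|_4\le C$, the right-hand side of (\ref{four}) is at most $C\lambda^{1/2}$. The same bounds show that $K\ind(0)$ and $\tilde K\ind$ are bounded in $L^2$.

{\it Step 3: replacing the path and the noise.} Let $\bar W=\rho*W^\theta$ and $\bar\xi(s,y)=\ell\,(\hat\rho*\xi)(s\ell,y\sqrt\ell)$, so that $\hat\nu(\xi)=\int_0^T\bar\xi(s,Y_s)\,ds$. Set
$$\cK^\lambda\vf=\rE[M_B\,\vf(B_T)],\qquad M_B=\exp\Big(\int_0^T\bar W(s,B_s)\,ds-\tfrac12O_{\rho*\rho}(B,B)\Big).$$
By Lemma \ref{noise}, at each point, $\bar\xi+\bar W$ and its derivatives up to order two are $O(\lambda^{-C}\e^c)$ in $L^2$. The derivatives of $\bar W$ up to order three are $O(\lambda^{-C})$ in $L^2$. Use the Sobolev and Markov inequalities on $[0,1]\times[-2\La,2\La]$. For small $\delta$ we obtain that, outside an event of probability $\e^c$, we have $|\bar\xi+\bar W|\le\e^c$ and $|\nabla\bar W|\le\e^{-c_1/2}$ on this rectangle.

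If moreover (\ref{coupling}) holds and $\sup_{s\le T}|B_s|\le\La$, then $M(\hat\nu)=(1+O(\e^c))M_B$ and $\|\vf(Y^*)-\vf(B_T)\|_2\le\e^{c_1/2}$. The exceptional pairs of paths contribute $O(\e^c)$ to the mean, since both weights have mean one for fixed paths. The exceptional environments contribute $O(\e^c)$ by the Cauchy--Schwarz inequality, since $\tilde K\ind$ and $\cK^\lambda\ind$ are bounded in $L^2$. Thus $\bE|\tilde K\vf-\cK^\lambda\vf|\le\e^c$.

{\it Step 4: removing the smoothing.} The proof of (\ref{kac}) applies with the heat kernel in place of $G$. It shows that $\|O_\varrho(B,B')-O_{\varrho'}(B,B')\|_2\le C\lambda^{1/3}$ for two mollifiers at scales at most $2\lambda$. As in (\ref{four}), it follows that $\|\cK^\lambda\vf-\cK^{\lambda'}\vf\|_2\le C\lambda^{1/6}$ for $\lambda'\le\lambda$. The limit as $\lambda'\to0$ is $\cK\vf(0)$, as one sees on the chaos expansions. Together with Steps 2 and 3, this proves the lemma. \hfill$\square$

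\section{Proof of the main result}\label{proofmain}

We first compute the mean of $p$. Write $\bar z=\bE z^\theta$, which does not depend on $\theta$. By Lemma \ref{block} and Minkowski's inequality, $\|Z^\circ\|_2\le\exp(C\La^{31})\bE Z^\circ$. Lemma \ref{trunc} and the Cauchy--Schwarz inequality then give $\bE[z_i;\cG^c]\le e^{-c\La^2}\bar z$. By Proposition \ref{lines},
$$\bE p\sim\frac{12\kappa\e}{\sigma^2}\sqrt{2\pi L}\;\bar z ,$$
and, on $\cG$,
\begin{equation}\label{reduce}
\frac p{\bE p}\int\psi\,d\cE=\frac1n\sum_{i=1}^n\big(\psi(\theta_i)+o(1)\big)\frac{z_i}{\bar z}.
\end{equation}

Set $s_0=1/\La$. If $t\le s_0$, then $\bE|z_i/\bar z-1|\to0$ by Theorem \ref{kpz}, and the conclusion of (i) follows. So assume $t>s_0$. Then $\log n\sim\La$.

\medskip
\noindent{\bf Independent sectors.} For a set $\cM$ in the $(s,y)$-plane, let $\cZ[\cM]$ be the conditional expectation of $\cZ_t$ given the noise in $\cM$. It is the partition function with the noise switched off outside $\cM$. Let
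$$\cM_0=[0,t]\times[-\La^2,\La^2],\qquad\cM_1=\cM_0\cap\{s\notin[s_0-\e,s_0]\},\qquad\cM_2=\cM_0\cap\{s\ge s_0\}.$$
We use two estimates, valid for every $\cM$. First, paths that stay in $\cM_0$ do not feel the noise outside it, so
\begin{equation}\label{corridor}
\bE|\cZ[\cM]-\cZ[\cM\cap\cM_0]|\le e^{-\La^2}.
\end{equation}
Second, for an interval $I\subset[0,s_0]$,
\begin{equation}\label{root}
\bE\Big[\big|\cZ[\cM]-\cZ[\cM\setminus(I\times\R)]\big|\;\Big|\;\text{noise after }s_0\Big]\le C|I|^{1/4}\,\cZ[\cM\cap\{s\ge s_0\}].
\end{equation}
To see this, apply the Chapman--Kolmogorov equation at time $s_0$. The two kernels from $(0,0)$ to $(s_0,y)$ differ in $L^2$ by at most $C|I|^{1/4}\hk_{s_0}(y)$. Indeed, the collision local time of two bridges during $I$ has $L^2$ norm at most $C|I|^{1/2}$, and their total collision local time has bounded exponential moments.

Let $\cZ'_i$ and $\hat\cZ_i$ denote $\cZ[\cM_1]$ and $\cZ[\cM_2]$ in direction $\theta_i$. In the original plane, $\cM_2$ lies outside the disc of radius $s_0\ell$, and $\cM_1\setminus\cM_2$ lies inside it. Conditioning on the noise outside this disc and using (\ref{root}), we get
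\begin{equation}\label{rootsum}
\sum_i|\cZ'_i-\hat\cZ_i|\Big/\sum_i\hat\cZ_i\longrightarrow0\qquad\text{in probability}.
\end{equation}

In direction $\theta_i$, the set $\cM_2$ lies within an angle $\La^3/\sqrt\ell$ of $\theta_i$. Also $n\le C\La^{3/2}\sqrt\ell$. So the sets $\cM_2$ of two indices at cyclic distance at least $\La^5$ are disjoint. Choose $\cN$ regularly placed groups of $\lceil\La^6\rceil$ consecutive indices, separated by at least $\La^5$, which cover a fraction $1-o(1)$ of all indices. Let $Y_k$ be the sum of the $\hat\cZ_i$ over the $k$-th group. Then $Y_1,\dots,Y_\cN$ are independent with the same law, and $\log\cN\sim\La$. The law of $(\hat\cZ_i)_i$ is invariant under cyclic shifts. Consequently, the share of $\sum_i\hat\cZ_i$ carried by the indices outside the groups has mean $o(1)$.

\medskip
\noindent{\bf Proof of Theorem \ref{main} (i).} By Theorem \ref{kpz} with $q=1$, (\ref{corridor}) and (\ref{root}), we have $\bE|z_i/\bar z-\hat\cZ_i|\to0$. We know that $\limsup t/\La<12$, and $\gamma(q)/(q-1)\to1/12$ as $q\downarrow1$. So we can fix $q\in(1,2]$ and $\eta>0$ such that $\cN^{1-q}e^{t(\gamma(q)+\eta)}\to0$.

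By Jensen's inequality and Lemma \ref{she}, $\bE(Y_1/\bE Y_1)^q\le Ce^{t(\gamma(q)+\eta)}$. The von Bahr--Esseen inequality now gives, for any uniformly bounded weights $\psi_k$,
$$\bE\Big|\frac1\cN\sum_k\psi_k\Big(\frac{Y_k}{\bE Y_k}-1\Big)\Big|^q\le C\cN^{1-q}e^{t(\gamma(q)+\eta)}\longrightarrow0 .$$
Hence the right-hand side of (\ref{reduce}) converges in probability to the average of $\psi$. This proves (i). \hfill$\square$

\medskip
In case (ii) we have $t\sim12a\La$. By Lemma \ref{she}, for $q\in(0,1)$,
$$\bE\cZ[\{s\ge s_0\}]^q\le N_q(\hk_{s_0})N_q(\cK_{s_0,t})\le e^{t\gamma(q)+o(t)} .$$
Also $\bE\hat\cZ_i^q\ge\bE\cZ_t^q$, by Jensen's inequality. Use (\ref{corridor}) and the fact that a group has $e^{o(t)}$ elements. We obtain
\begin{equation}\label{moments}
\bE Y_1^q=e^{t\gamma(q)+o(t)},\qquad0<q<1 .
\end{equation}
The next lemma turns this rough estimate into a precise one.

\begin{lemma}\label{tail}
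For small $\e$ there is $y_\e$ such that $\cN\,\bP(\log Y_1>y_\e)=1$. It satisfies $y_\e/t\to\gamma'(\alpha)$ and
\begin{equation}\label{level}
e^{\alpha y_\e}=\cN e^{t\gamma(\alpha)+o(t)} .
\end{equation}
Moreover, uniformly for $x$ in compact subsets of $[0,\infty)$,
$$\cN\,\bE\big[1-\exp(-xe^{-y_\e}Y_1)\big]\longrightarrow k_\alpha\,x^\alpha,\qquad k_\alpha=\int_0^\infty r^{-\alpha}e^{-r}\,dr .$$
\end{lemma}

We postpone its proof and finish that of the theorem.

\medskip
\noindent{\bf Proof of Theorem \ref{main} (ii).} Let $\psi_k$ be the value of $\psi$ at the first direction of the $k$-th group. By Lemma \ref{tail} and independence,
\begin{equation}\label{stable}
\bE\exp\Big(-e^{-y_\e}\sum_k\psi_kY_k\Big)\longrightarrow\exp\Big(-\frac{k_\alpha}{2\pi}\int_0^{2\pi}\psi^\alpha\,d\theta\Big).
\end{equation}
In particular, $e^{-y_\e}\sum_kY_k$ is tight.

Now apply Theorem \ref{kpz} with $q=\alpha$, then (\ref{root}) with $I=[s_0-\e,s_0]$, and then (\ref{corridor}). This gives $\bE|z_i/\bar z-\cZ'_i|^\alpha\le\e^ce^{t\gamma(\alpha)}$. By subadditivity and (\ref{level}),
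$$\bE\Big(e^{-y_\e}\sum_i|z_i/\bar z-\cZ'_i|\Big)^\alpha\le\frac n\cN\,\e^{c}e^{o(t)}\longrightarrow0 .$$
We combine this with (\ref{rootsum}) and with the fact that the indices outside the groups are negligible. It follows that $e^{-y_\e}\sum_i\psi(\theta_i)z_i/\bar z$ has the same limit in law as $e^{-y_\e}\sum_k\psi_kY_k$. By (\ref{reduce}) and (\ref{stable}), the convergence in (ii) holds with
$$\pi_\e=k_\alpha^{1/\alpha}\,n^{-1}e^{y_\e}\,\bE p .$$
Finally,
$$\frac{y_\e-\log n}\La\longrightarrow12a\,\frac{3a^{-2/3}-1}{24}-1=-F(a),$$
and $F(a)=\frac12(a^{1/3}-1)^2(a^{1/3}+2)>0$. \hfill$\square$

\medskip
\noindent{\bf Proof of Lemma \ref{tail}.} Let $\bar F(y)=\bP(\log Y_1>y)$. For $x\in(-\frac1{24},\frac1{12})$, write $x=\gamma'(q)$ with $q\in(0,1)$, and set
$$I(x)=q\gamma'(q)-\gamma(q)=q^3/12 .$$
Then $I'(x)=q$. By (\ref{moments}) and the G\"artner--Ellis theorem, $t^{-1}\log\bar F(tx)\to-I(x)$ on this interval.

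Let $\mathsf N$ be the standard normal distribution function, and $H_\e=\mathsf N^{-1}(1-\bar F)$. We claim that $H_\e$ is concave. Expand $W$ in an orthonormal basis of bounded functions, and condition $Y_1$ on the first $k$ coefficients. The result is a mixture of exponentials of affine functions of these coefficients. So its logarithm $f_k$ is a convex function on $\R^k$.

Ehrhard's inequality \cite{Eh} states that, for the standard Gaussian measure $\mathsf g$, convex sets $B,B'$ and $r\in[0,1]$,
$$\mathsf N^{-1}\big(\mathsf g(rB+(1-r)B')\big)\ge r\,\mathsf N^{-1}(\mathsf g(B))+(1-r)\,\mathsf N^{-1}(\mathsf g(B')).$$
Applied to the sublevel sets of $f_k$, it shows that $y\mapsto\mathsf N^{-1}(\mathsf g(f_k\le y))$ is concave. The claim follows by martingale convergence as $k\to\infty$.

The concave functions $x\mapsto t^{-1/2}H_\e(tx)$ converge to the smooth function $\sqrt{2I(x)}$. So their one-sided derivatives converge locally uniformly. Since $\mathsf N'(h)/(1-\mathsf N(h))\sim h$ as $h\to\infty$, we obtain
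\begin{equation}\label{hazard}
-(\log\bar F)'(tx)=(1+o(1))H_\e(tx)H_\e'(tx)\longrightarrow I'(x),
\end{equation}
locally uniformly in $x\in(-\frac1{24},\frac1{12})$.

We have $t^{-1}\log\cN\to1/(12a)=\alpha^3/12$. Hence $y_\e$ exists and $y_\e/t\to\gamma'(\alpha)$. This gives (\ref{level}), because $\alpha\gamma'(\alpha)=\gamma(\alpha)+\alpha^3/12$. By (\ref{hazard}), the function $\bar G(r)=\cN\,\bP(Y_1>re^{y_\e})$ converges to $r^{-\alpha}$ for every $r>0$. Now
$$\cN\,\bE\big[1-\exp(-xe^{-y_\e}Y_1)\big]=\int_0^\infty xe^{-xr}\bar G(r)\,dr ,$$
and it remains to dominate $\bar G$.

For $r\ge1$, we have $\bar G(r)\le1$. Fix $\alpha'\in(\alpha,1)$. By (\ref{hazard}), there is $\delta>0$ such that $\bar G(r)\le r^{-\alpha'}$ for $e^{-\delta t}\le r\le1$. For smaller $r$, Markov's inequality, (\ref{moments}) and (\ref{level}) give $\bar G(r)\le r^{-\alpha}e^{o(t)}$. The integral of this bound over $[0,e^{-\delta t}]$ tends to $0$. The lemma follows by dominated convergence. The convergence is locally uniform in $x$, because the functions are monotone and the limit is continuous. \hfill$\square$

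\medskip
\noindent{\bf Proof of Corollary \ref{cor}.} Given the obstacles, $N_\e$ is geometric with parameter $p$. In case (ii), the annealed probability that $N_\e\pi_\e>x$ is $\bE(1-p)^{\lfloor x/\pi_\e\rfloor}$. Since $\pi_\e\to0$ and $p/\pi_\e$ is tight, this has the same limit as $\bE e^{-xp/\pi_\e}$, namely $\exp(-x^\alpha)$. Case (i) is identical, with $\bE p$ in place of $\pi_\e$. \hfill$\square$

\begin{thebibliography}{99}
\small
\bibitem{AKQ} T. Alberts, K. Khanin, J. Quastel. The intermediate disorder regime for directed polymers in dimension $1+1$. \emph{Ann. Probab.} 42 (2014).
\bibitem{ACQ} G. Amir, I. Corwin, J. Quastel. Probability distribution of the free energy of the continuum directed random polymer in $1+1$ dimensions. \emph{Comm. Pure Appl. Math.} 64 (2011).
\bibitem{BBM} G. Ben Arous, L. Bogachev, S. Molchanov. Limit theorems for sums of random exponentials. \emph{Probab. Theory Related Fields} 132 (2005).
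\bibitem{BMR} G. Ben Arous, S. Molchanov, A. Ram\'irez. Transition from the annealed to the quenched asymptotics for a random walk on random obstacles. \emph{Ann. Probab.} 33 (2005).
\bibitem{BC} L. Bertini, N. Cancrini. The stochastic heat equation: Feynman--Kac formula and intermittence. \emph{J. Stat. Phys.} 78 (1995).
\bibitem{BKL} A. Bovier, I. Kurkova, M. L\"owe. Fluctuations of the free energy in the REM and the $p$-spin SK models. \emph{Ann. Probab.} 30 (2002).
\bibitem{CV} F. Comets, V. Vargas. Majorizing multiplicative cascades for directed polymers in random media. \emph{ALEA} 2 (2006).
\bibitem{DT} S. Das, L.-C. Tsai. Fractional moments of the stochastic heat equation. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 57 (2021).
\bibitem{De} B. Derrida. Random-energy model: an exactly solvable model of disordered systems. \emph{Phys. Rev. B} 24 (1981).
\bibitem{Eh} A. Ehrhard. Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.} 53 (1983).
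\bibitem{FMN} V. F\'eray, P.-L. M\'eliot, A. Nikeghbali. \emph{Mod-$\phi$ Convergence: Normality Zones and Precise Deviations}. Springer, 2016.
\bibitem{Fl} M. Flury. Coincidence of Lyapunov exponents for random walks in weak random potentials. \emph{Ann. Probab.} 36 (2008).
\bibitem{GS} J. G\"artner, A. Schnitzler. Stable limit laws for the parabolic Anderson model between quenched and annealed behaviour. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 51 (2015).
\bibitem{GT} Y. Gu, L.-C. Tsai. Another look into the Wong--Zakai theorem for stochastic heat equation. \emph{Ann. Appl. Probab.} 29 (2019).
\bibitem{KMZ} E. Kosygina, T. Mountford, M. Zerner. Lyapunov exponents of Green's functions for random potentials tending to zero. \emph{Probab. Theory Related Fields} 150 (2011).
\bibitem{LGV} J.-F. Le Gall, A. V\'eber. Escape probabilities for branching Brownian motion among mild obstacles. arXiv:1003.3726.
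\bibitem{Na} M. Nakashima. Free energy of directed polymers in random environment in $1+1$-dimension at high temperature. \emph{Electron. J. Probab.} 24 (2019).
\bibitem{Ru} J. Rue\ss. Lyapunov exponents of Brownian motion: decay rates for scaled Poissonian potentials and bounds. arXiv:1101.3404.
\bibitem{SOP} A. Somoza, M. Ortu\~no, J. Prior. Universal distribution functions in two-dimensional localized systems. \emph{Phys. Rev. Lett.} 99 (2007).
\bibitem{Sz} A.-S. Sznitman. \emph{Brownian Motion, Obstacles and Random Media}. Springer, 1998.
\bibitem{Zy1} N. Zygouras. Lyapounov norms for random walks in low disorder and dimension greater than three. \emph{Probab. Theory Related Fields} 143 (2009).
\bibitem{Zy2} N. Zygouras. Strong disorder in semidirected random polymers. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013).
\end{thebibliography}

\end{document}
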